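\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Sym}{Sym}

\newcommand{\F}{{\mathbb F}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\lie}{{\mathfrak t}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cY}{{\mathcal Y}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\title[Classification of Three-Valued Weil Sums]{Classification of Three-Valued Weil Sums of Binomials in Large Characteristic}
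\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be the field of order $p^n$ and let $d$ be coprime to $p^n-1$.
It is conjectured that the Weil sum $W_{K,d}(u)=\sum_{x\in K}\psi(x^d+ux)$ takes exactly three values on $K^\times$ only for ten known families of exponents.
We prove this conjecture in every degree $n$ for all but finitely many $p$: only the two families of Trachtenberg and Helleseth occur.
In particular, the two nonzero values are opposites.
Vanishing cycles on a toric variety force $d$ to be equivalent to a quotient $(Q^a+1)/(Q^b+1)$, with $Q$ a power of $p$.
Spectral curves then decide, in every odd characteristic, which of these quotients have the required values.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be the finite field of characteristic $p$ and order $q=p^n$, with canonical additive character $\psi$.
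For $d$ coprime to $q-1$, a condition that is assumed throughout, put
\[
W_{K,d}(u)=\sum_{x\in K}\psi(x^d+ux).
\]
These sums give the cross-correlation of two maximal linear sequences, the Walsh spectrum of a power permutation, and the weights of a cyclic code with two nonzeros.
The \emph{value set} of $W_{K,d}$ is its image on $K^\times$.
It is unchanged if $d$ is replaced by $pd$ or by $1/d$ modulo $q-1$, and exponents related by these operations are called \emph{equivalent}.
An exponent equivalent to $1$ is \emph{degenerate} over $K$.
Every other exponent gives at least three values \cite[Theorem 4.1]{Helleseth}, and the basic problem is to find the \emph{three-valued} sums, which give exactly three.
Two families have been known in odd characteristic since the 1970s \cite{Trachtenberg,Helleseth}.

\begin{theorem}[Trachtenberg, 1970; Helleseth, 1976]\label{known}
Let $p$ be odd and $\val_2(i)\geq\val_2(n)$.
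If
\[
d=\tfrac12(p^{2i}+1)\qquad\text{or}\qquad d=p^{2i}-p^i+1
\]
is nondegenerate over $K$, then $W_{K,d}$ has the value set $\{0,\pm\sqrt{p^{\gcd(n,i)}q}\}$.
\end{theorem}

We call these exponents, and those equivalent to them, \emph{classical}.
Aubry, Katz, and Langevin \cite[Table 1]{AKL} list ten infinite families of three-valued sums, of which the other eight have $p=2$ or $3$.
The list is conjectured to be complete (see \cite[Section 1]{Nguyen}).
For $p\geq5$ this says the following.

\begin{conjecture}\label{conj}
If $p\geq5$ and $W_{K,d}$ is three-valued, then $d$ is classical.
\end{conjecture}

The general results in the literature restrict the values, rather than the exponent.
The first is \cite[Theorems 1.7, 1.9]{Katz}.

\begin{theorem}[Katz, 2012]\label{rational}
If $W_{K,d}$ is three-valued, then $d\equiv1\pmod{p-1}$, and the values are $0$ and two other rational integers.
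\end{theorem}

Katz later showed that these integers have $p$-adic valuation at least $n/2$ \cite{KatzDiv}.
A three-valued sum is \emph{symmetric} if its nonzero values are opposites.
Several strong restrictions are proved in \cite{AKL} under this hypothesis, which is conjectured always to hold \cite[Conjecture 10.5]{KatzSurvey}.
In another direction, Hernando and McGuire \cite{HM} determined the fixed exponents that are almost perfect nonlinear over infinitely many binary fields.
Here the exponent is arbitrary and varies with the field.

Our first main result proves Conjecture \ref{conj} in every degree, apart from finitely many characteristics.

\begin{theorem}\label{main}
For every $n\geq1$ there is a number $p_0(n)$ with the following property.
If $K$ has order $p^n$ with $p>p_0(n)$, then $W_{K,d}$ is three-valued if and only if $d$ is classical.
\end{theorem}

We prove this in Section \ref{proofmain}.
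It settles the symmetry conjecture in the same range.

\begin{corollary}
If $p>p_0(n)$, then every three-valued $W_{K,d}$ has the value set $\{0,\pm\sqrt{Qq}\}$, where $Q$ is the order of a subfield over which $K$ has odd degree.
\end{corollary}

The proof uses compactness and gives no explicit $p_0(n)$, so we do not settle Conjecture \ref{conj} for any one characteristic.
Our second main result, which is the last step toward Theorem \ref{main}, holds in every odd characteristic.
It concerns the exponents whose Weil sums are governed by quadratic forms.
Their binary analogues appear in the computations of Leander and Langevin \cite{LL}.

\begin{theorem}\label{quad}
Let $Q$ be an odd prime power, let $N\geq3$ be odd, and let $K$ have order $q=Q^N$.
Suppose that
\begin{equation}\label{quotient}
d\equiv1\pmod{Q-1}\qquad\text{and}\qquad (Q^b+1)d\equiv Q^a+1\pmod{q-1}.
\end{equation}
Then $W_{K,d}$ has the value set $\{0,\pm\sqrt{Qq}\}$ if and only if $\gcd(a^2-b^2,N)=1$ and
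\begin{equation}\label{special}
N\text{ divides one of }\quad a,\quad b,\quad a\pm3b,\quad b\pm3a.
\end{equation}
In that case $d$ is classical.
\end{theorem}

We prove this in Section \ref{proofquad}.

Both proofs are geometric.
For large $p$, the graph of $x\mapsto x^d$ becomes the set of rational points of a fixed torus.
The polytope of this torus is trivially thin in the sense of Borger, Kretschmer, and Nill \cite{BKN}, so the middle homology of a general hyperplane section has zero intersection form.
We use this to find conics in the torus, and we read off $d$ from their points at infinity.
The principle that trivial vanishing cycles force special projective geometry goes back to Zak \cite{Zak}.

For Theorem \ref{quad}, we view a quadratic form as a periodic difference operator on $\Z^2$, and we construct one of corank three from a curve with an involution.
Such constructions are familiar in the theory of integrable systems \cite{Doliwa,GK}, and the use of Frobenius as the shift is an idea of Drinfeld \cite{Drinfeld}.

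Section \ref{moments} treats power moments and valuations.
Section \ref{limits} passes to the limit $p\to\infty$, and Section \ref{toric} studies the resulting torus.
Section \ref{nodes} determines the three values, and Section \ref{conics} determines the shape of the exponent.
Section \ref{spectral} constructs the forms of corank three.
Sections \ref{proofquad} and \ref{proofmain} complete the proofs.

\section{Power Moments and Valuation}\label{moments}

Suppose that $W_{K,d}$ has the three values $0$, $A$, and $B$.
For $u\in K^\times$, let $\nu(u)$ be the number of $x\in K$ with $x^d+(1-x)^d=u$.
The first three power moments of $W_{K,d}$ are $q$, $q^2$, and $q^2\nu(1)$, and $AB<0$ \cite[Lemma 2.1, Corollary 2.3]{AKL}.
Summing $W(W-A)(W-B)$ over $K^\times$ gives
\begin{equation}\label{third}
\nu(1)=A+B-AB/q.
\end{equation}
Now sum $(W-A)(W-B)$ over the points where $W\neq0$.
Since $\nu(1)>0$, we get
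\begin{equation}\label{support}
\#\{u\in K^\times:W_{K,d}(u)\neq0\}=\frac{q^2-(A+B)q}{|AB|}<\frac{q^2}{|AB|}+1.
\end{equation}
We need the valuation bound of \cite{KatzDiv} in strict form.

\begin{lemma}\label{strict}
We have $\val_p(A)>n/2$ and $\val_p(B)>n/2$.
\end{lemma}

\begin{proof}
Suppose not.
By \cite[Theorem 1.5 and the last remark of Section 4]{KatzDiv}, we then have $p\geq5$ and $\val_p(A)=\val_p(B)=n/2$, and $\nu(u)\in\{0,\mu\}$ for all $u\neq1$, where $\mu=-AB/q$ is prime to $p$.
Also $\nu(1)\equiv\mu\pmod p$ by \eqref{third}.

Consider the solutions in $K^3$ of $x+y+z=x^d+y^d+z^d=1$.
There are $q$ with $x=1$.
For any other $x$ there are $\nu((1-x^d)/(1-x)^d)$.
This number is positive because $(y,z)=(1,-x)$ is a solution, so it is $\mu$ modulo $p$.
Thus the number of solutions is $-\mu$ in $K$, and the sum of their first coordinates is $\mu\sum_{x\neq1}x=-\mu$.
Summing the equation $x+y+z=1$ over all solutions and using symmetry gives $-3\mu=-\mu$ in $K$, which is false.
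\end{proof}

Write $\{\cdot\}$ for the fractional part.
For $(x,y)\in(\R/\Z)^n\times(\R/\Z)^n$, put
\[
G(x,y)=\sum_i\{y_i\}-\sum_i\{x_i\}.
\]
Call a point \emph{regular} if none of its coordinates is zero in $\R/\Z$.
Let $x(j)=(p^ij/(q-1))_{i\in\Z/n}$.
By \cite[Lemma 4.1]{AKL} and Stickelberger's theorem on Gauss sums,
\begin{equation}\label{stick}
\min_{u\in K^\times}\val_p W_{K,d}(u)=n-\max_{0<j<q-1}G(x(j),x(dj)).
\end{equation}

\section{Limits of Exponents}\label{limits}

The ring $\Q[T]/(T^N-1)$ acts on vectors indexed by $\Z/N$ through the shift $(Tx)_i=x_{i+1}$.
We say that a unit $\delta$ of this ring is \emph{admissible of level $N$} if $\delta(1)=1$ and
\begin{equation}\label{adm}
G(x,\delta x)<N/2\quad\text{for all $x\in\R^N$ such that $(x,\delta x)$ is regular.}
\end{equation}
The left side is an integer because $\delta(1)=1$.
If $e\mid N$, then taking $x$ of period $e$ shows that $\delta\bmod(T^e-1)$ is admissible of level $e$.
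We say that $\delta$ \emph{collapses at $e$} if it is a power of $T$ modulo $T^e-1$.
We call $\delta$ \emph{indecomposable} if the exponents occurring in it do not all lie in one coset of a proper subgroup of $\Z/N$.

\begin{proposition}\label{limit}
Fix $n$.
Suppose that, for each of infinitely many primes $p$, we are given a three-valued $W_{K,d}$ with $|K|=p^n$.
Then there are a factorization $n=rN$ with $N\geq2$ and an indecomposable admissible $\delta$ of level $N$ such that the following hold for infinitely many of these primes, with $Q=p^r$ and with $d$ multiplied by a suitable power of $p$.
\begin{enumerate}[{\rm (i)}]
\item If $\beta,\gamma\in\Z[T]$ and $\beta\delta\equiv\gamma\pmod{T^N-1}$, then $\beta(Q)d\equiv\gamma(Q)\pmod{q-1}$.
\item If $N$ is odd, then $Q^{(N+1)/2}$ divides every value of $W_{K,d}$.
\end{enumerate}
\end{proposition}

\begin{proof}
The points $(x(j),x(dj))$ form a subgroup $H_p$ of $(\R/\Z)^{2n}$, on which $T$ acts as multiplication by $p$.
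Pass to a subsequence along which each character in $\Z^{2n}$ is either eventually trivial or eventually nontrivial on $H_p$.
Let $S$ be the closed subgroup cut out by the eventually trivial characters.
These characters form a finitely generated group, so $H_p\subseteq S$ for large $p$.
By Weyl's criterion, $H_p$ becomes equidistributed in $S$.

The group $S$ is stable under $T$.
It surjects onto both factors $(\R/\Z)^n$, since a fixed nonzero polynomial of degree less than $n$ is nonzero at $p$ modulo $q-1$ for large $p$.
It contains the diagonal circle, since $d\equiv1\pmod{p-1}$.
The function $G$ is continuous at regular points, and on $H_p\smallsetminus\{0\}$ its values are integers less than $n/2$, by Lemma \ref{strict} and \eqref{stick}.
So $G<n/2$ at every regular point of $S$.

Let $S_0=\{y:(0,y)\in S\}$.
No $y\in S_0$ is regular.
Otherwise, adding a small positive diagonal vector to $(0,y)$ and $(0,-y)$ would give two regular points whose values of $G$ sum to $n$.
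If $S_0$ had positive dimension, then by shift invariance no coordinate would vanish on its identity component, and that component would contain a regular point.
So $S_0$ is finite.

The component group of $S$ is a quotient of $S_0$, and $T$ acts on it as multiplication by $p$ for large $p$ in our sequence.
If it were nontrivial, then $T-p$ would not be surjective on $S_0$, and hence not injective.
But a nonzero $y$ with $y_{i+1}=py_i$ for all $i\in\Z/n$ is regular.
So $S$ is connected.
It is therefore the image of $\{(x,\delta x):x\in\R^n\}$ for an admissible $\delta$ of level $n$.

Multiplying $d$ by $p$ multiplies $\delta$ by $T$.
We may thus assume that $\delta=\delta_0(T^r)$, where $r\mid n$ and $\delta_0$ is indecomposable of level $N=n/r$.
Then $G(x,\delta x)$ is a sum of $r$ copies of the corresponding function for $\delta_0$, in disjoint sets of variables.
So $\delta_0$ is admissible, and we rename it $\delta$.
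An identity $\beta\delta=\gamma$ holds on $S$, hence on $H_p$, which gives (i).
In particular $N\geq2$, as $d$ is nondegenerate.
For odd $N$ we have $G\leq r(N-1)/2$ at regular points of $S$, so (ii) follows from \eqref{stick}.
\end{proof}

\section{Hyperplane Sections of a Torus}\label{toric}

Let $\delta$ be indecomposable and admissible of level $N\geq2$.
Put
\[
\lie=\{(x,\delta x):x\in\C^N\}\subset\C^{2N}.
\]
This space contains the all-ones vector $\one$.
We multiply vectors coordinatewise.
The space $\lie$ is the Lie algebra of a subtorus $\TT$ of $(\C^\times)^{2N}$ that contains the scalars.
Let $\overline\TT\subset\PP^{2N-1}$ be its image, of dimension $N-1$.

The character lattice $\Gamma$ of $\TT$ is generated by the set $E$ of the $2N$ coordinate characters $X_i$, $Y_i$.
Written additively, they satisfy $Y_i=\sum_k\delta_kX_{i+k}$.
Restriction to the scalars defines a \emph{height} on $\Gamma$, which is $1$ on $E$.
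Let $\Delta$ be the convex hull of $E$.

\begin{lemma}\label{hollow}
Every point of $\Gamma$ in the interior of the cone spanned by $E$ has height greater than $N/2$.
In particular, $N\geq3$.
\end{lemma}

\begin{proof}
Write the point as $\sum_{g\in E}c_gg$ with all $c_g>0$.
Then $c\in\Z^{2N}+\lie_\R^\perp$, and a small change within $\lie_\R^\perp$ makes $c$ regular.
After the substitution $i\mapsto-i$, the space $\lie^\perp$ consists of the vectors $(-\delta x,x)$.
Hence $\sum c_g\geq\sum\{c_g\}=N-G(x,\delta x)>N/2$ for some $x$.
If $N=2$, then $E$ consists of four distinct points of a segment, so it contains an interior point of height $1$.
\end{proof}

For $\lambda\in\C^{2N}$, let $Z_\lambda\subset\overline\TT$ be the zero set of the linear form $f_\lambda$ with coefficients $\lambda$.

\begin{lemma}\label{thin}
For general $\lambda$, the intersection form on $H_{N-2}(Z_\lambda,\Q)$ is zero.
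\end{lemma}

\begin{proof}
We use the following results of Danilov and Khovanskii \cite[Sections 3, 4]{DK}.
The Gysin map
\begin{equation}\label{gysin}
H_c^i(Z_\lambda)\longrightarrow H_c^{i+2}(\overline\TT)(1)
\end{equation}
is bijective for $i>N-2$ and surjective for $i=N-2$.
In the latter case, the $j$th graded piece of the Hodge filtration on the kernel has dimension $\phi_{N-1-j}$.
Here $\sum\phi_it^i=(1-t)^N\sum_{i\geq1}l_it^i$, and $l_i$ is the number of interior lattice points of $i\Delta$.

By Lemma \ref{hollow}, these pieces vanish for $j\geq(N-2)/2$.
By Hodge symmetry, the kernel has no part of weight $N-2$.
The target has weight $0$.
So all weights of $H_c^{N-2}(Z_\lambda)$ are less than $N-2$, and its cup product into $H_c^{2N-4}(Z_\lambda)$, which has weight $2N-4$, is zero.
By Poincar\'e duality this is the intersection form.
\end{proof}

The section $Z_\lambda$ is singular at $\one$ exactly when $\lambda\in\lie^\perp$.
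Its Hessian there is the bilinear form
\[
M_\lambda(v,w)=\sum_{g\in E}\lambda_gv_gw_g\qquad\text{on }\lie/\C\one.
\]
Let $h(\lambda)=\det M_\lambda$, a polynomial on $\lie^\perp$.
The dual variety of the closure of $\overline\TT$ is the closure of $\TT\cdot\lie^\perp$.
By biduality, it is a hypersurface if and only if $h\neq0$.

\begin{lemma}\label{nondef}
The polynomial $h$ is nonzero.
\end{lemma}

\begin{proof}
Suppose that the dual variety is not a hypersurface.
Furukawa and Ito \cite[Theorem 1.3]{FI} then provide a partition of $E$ into nonempty sets $E_0,\dots,E_m$ whose indicator vectors lie in $\lie$, and a subspace $U\subset\Gamma_\Q$ of dimension less than $m$, such that the spans of the $E_i$ are linearly independent modulo $U$.

Let $V_i$ be the span of the characters $X_j$ in $E_i$.
Since $\Gamma_\Q=\bigoplus V_i$, independence gives $U=\bigoplus(U\cap V_i)$ and $E_i\subset V_i+U$.
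We may number the sets so that $U\cap V_0=0$.
Then every $Y_j$ outside $E_0$ lies in the span of the $X_j$ outside $E_0$.
Let $J$ and $J'$ be the index sets of these $Y_j$ and $X_j$ respectively.
Each $E_i$ contains equally many characters of the two kinds, because $\delta(1)=1$.
So $0<|J|=|J'|<N$, and $J+k=J'$ whenever $\delta_k\neq0$.
This contradicts indecomposability.
\end{proof}

\section{Nodes and the Values of the Weil Sum}\label{nodes}

\begin{proposition}\label{values}
In Proposition \ref{limit}, the level $N$ is odd, and the value set is $\{0,\pm\sqrt{Qq}\}$ for all large $p$ in the sequence.
Moreover, $\delta$ does not collapse at any divisor $e>1$ of $N$.
\end{proposition}

\begin{proof}
Fix a smooth toric compactification of $\overline\TT$ that maps to $\PP^{2N-1}$.
By Lemma \ref{nondef} and biduality, a general $\lambda\in\lie^\perp$ gives a section $Z_\lambda$ whose only singularity is an ordinary double point at $\one$.
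Its closure is transverse to the boundary strata, because the dual hypersurface differs from the duals of the boundary orbits.
Compare $Z_\lambda$ with the generic member $Z$ of a general pencil through it.
Picard--Lefschetz theory \cite{PL} gives an exact sequence
\begin{equation}\label{vanishing}
0\to H_c^{N-2}(Z_\lambda)\to H_c^{N-2}(Z)\to\Phi\to H_c^{N-1}(Z_\lambda)\to H_c^{N-1}(Z)\to0
\end{equation}
with $\dim\Phi=1$, and isomorphisms in the other degrees.
The map into $\Phi$ is intersection with the vanishing cycle, so it is zero by Lemma \ref{thin}.
An even-dimensional vanishing cycle has self-intersection $\pm2$, so $N$ is odd.

The vanishing of that map is an equality of Betti numbers.
By generic base change \cite{finitude}, all these facts, and the isomorphisms \eqref{gysin}, remain true for $\ell$-adic cohomology in large characteristic, for $\lambda$ outside a hypersurface of bounded degree in $\lie^\perp$.

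Give $\mathbb A^{2N}$ the $\F_Q$-structure whose rational points are the vectors $((x^{Q^i})_i,(y^{Q^i})_i)$ with $x,y\in K$.
The torus $\TT$ is defined over $\F_Q$, and it has $|\det(Q-T\mid\lie)|=q-1$ rational points.
By Proposition \ref{limit}(i), these are the points with $x\in K^\times$ and $y=x^d$.
The rational linear forms are $f_\lambda=\Tr_{K/\F_Q}(\alpha y+\beta x)$ with $\alpha,\beta\in K$.
Summing over the scalars first, we find
\begin{equation}\label{count}
\sum_{x\in K}\psi(\alpha x^d+\beta x)=1+Q\,|Z_\lambda(\F_Q)|-|\overline\TT(\F_Q)|.
\end{equation}

Take a rational $\lambda\in\lie^\perp$ outside the exceptional hypersurface, and a rational pencil through it.
Frobenius acts on $\Phi$ by $\pm Q^{(N-1)/2}$ \cite{PL}, and $H_c^i$ has weights at most $i$ \cite{WeilII}.
By the trace formula, \eqref{gysin}, and \eqref{vanishing}, the sum \eqref{count} equals
\[
\pm Q^{(N+1)/2}+O(Q^{N/2}),
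\]
with a constant depending only on $\delta$.
In particular, it is nonzero for large $p$.

There are $(1-o(1))q$ such $\lambda$.
Translating the unique double point through $\overline\TT(\F_Q)$ gives $(1-o(1))q^2/Q$ pairs $(\alpha,\beta)\neq(0,0)$ for which the sum is nonzero.
Hence $W_{K,d}$ is nonzero at $(1-o(1))q/Q$ or more points, and \eqref{support} gives $|AB|\leq(1+o(1))Qq$.
By Proposition \ref{limit}(ii), both $A$ and $B$ are multiples of $\sqrt{Qq}$.
So they are $\pm\sqrt{Qq}$.

Now \eqref{third} gives $\nu(1)=Q$.
Suppose that $\delta\equiv T^c\pmod{T^e-1}$.
Proposition \ref{limit}(i), with $\beta=(T^N-1)/(T^e-1)$, gives $d\equiv Q^c\pmod{Q^e-1}$.
Then $\nu(1)\geq Q^e$, so $e=1$.
\end{proof}

\section{Hessians and Conics}\label{conics}

This section takes place over $\C$, and its purpose is to prove the following.

\begin{proposition}\label{shape}
Let $\delta$ be admissible of odd level $N\geq3$, and suppose that it does not collapse at any divisor $e>1$ of $N$.
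Then
\begin{equation}\label{edge}
(1+T^b)\delta=T^c(1+T^a)
\end{equation}
for some integers $a$, $b$, $c$ with $\gcd(a^2-b^2,N)=1$.
\end{proposition}

The hypothesis makes $\delta$ indecomposable, so Section \ref{toric} applies.
The coprimality follows from \eqref{edge}, since $1+T^b$ is a unit and $a\equiv\pm b\pmod e$ would make $\delta$ collapse at $e$.
We use induction on $N$, so we assume the proposition for $\delta\bmod(T^e-1)$ whenever $e\mid N$ and $1<e<N$.

Let $\zeta=e^{2\pi i/N}$ and $D_j=\delta(\zeta^j)$.
The induction hypothesis gives
\begin{equation}\label{modulus}
|D_j|\neq1\quad\text{if $j\in\Z/N$ is neither zero nor a unit.}
\end{equation}
The vectors $\chi_j=((\zeta^{ij})_i,(D_j\zeta^{ij})_i)$ with $j\neq0$ form a basis of $\lie/\C\one$.
The linear forms $L_j=\sum_i\lambda_{Y_i}\zeta^{ij}$ are coordinates on $\lie^\perp$, and they are eigenvectors of $T$.
Since $\lambda$ annihilates $\chi_{j+k}$, we have
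\begin{equation}\label{fourier}
M_\lambda(\chi_j,\chi_k)=\theta(j,k)L_{j+k},\qquad\text{where }\theta(j,k)=D_jD_k-D_{j+k}.
\end{equation}
The next proof selects a monomial greedily, as in Arsovski's work on Snevily's conjecture \cite{Arsovski}.

\begin{lemma}\label{factor}
The polynomial $h$ has an irreducible factor of multiplicity one whose zero set $\cY$ is stable under $T$.
\end{lemma}

\begin{proof}
It suffices to find a lexicographic order in which some variable has exponent $1$ in the leading monomial of $h$.
Indeed, that variable then occurs in the leading monomial of just one irreducible factor, counted with multiplicity, and $T$ preserves leading monomials.

For $J\subseteq\Z/N\smallsetminus\{0\}$, let $h_J$ be the corresponding principal minor of \eqref{fourier}, and let $\Sigma(J)=\sum_{j\in J}\zeta^j$.
For $s\in\Z/N$, let
\[
J_s=\{j\in J:s-j\in J,\ \theta(j,s-j)\neq0\}.
\]
The degree of $h_J$ in $L_s$ is at most $|J_s|$.
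The coefficient of $L_s^{|J_s|}$ is a nonzero constant times $h_{J\smallsetminus J_s}$, which does not involve $L_s$.
So it suffices to start from $J=\Z/N\smallsetminus\{0\}$ and remove sets $J_s$ successively until we reach a singleton $\{j\}$ with $\theta(j,j)\neq0$.

This is possible from any $J$ with $\Sigma(J)\neq0$ and $\theta(j,j)\neq0$ for all $j\in J$.
For if $|J|\geq2$, then since $N$ is odd we can choose $j\in J$ with $\zeta^{-j}\Sigma(J)\notin\R$.
The set $J_{2j}$ contains $j$ and is symmetric about $j$, so $\zeta^{-j}\Sigma(J_{2j})$ is real.
Thus $\Sigma(J\smallsetminus J_{2j})\neq0$, and we continue.

Initially $\Sigma(J)=-1$, so we are done unless $D_{2j}=D_j^2$ for some $j\neq0$.
In that case, iterating the automorphism $\zeta\mapsto\zeta^2$ shows that $D_j$ is a root of unity of odd order.
By \eqref{modulus}, $j$ is a unit.
After multiplying $\delta$ by a power of $T$, we may assume that $D_j=1$ for every unit $j$.
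Then $N$ is composite, as $\delta\neq1$.
Let $\ell$ be a prime whose square divides $N$ if there is one, and the largest prime factor of $N$ otherwise.
We begin by removing $J_s$ with $s=N/\ell$.
What remains has nonzero sum, since $\zeta^{-s/2}\Sigma(J)$ is not real.
It is now enough to show that every unit $j$ has been removed.

If $s-j$ is a unit, then $\theta(j,s-j)=1-D_s\neq0$ by \eqref{modulus}.
Otherwise $N$ is squarefree, $\ell\geq5$, and $s-j$ has order $N/\ell$.
If $\theta(j,s-j)=D_{s-j}-D_s$ were zero, then $D_s$ would lie in cyclotomic fields of coprime conductors, and so would be rational.
By induction, $|D_s|=|1+\xi^a|/|1+\xi^b|$ for a root of unity $\xi$ of order $\ell$.
If $\ell\nmid ab$, then $D_s$ is an algebraic unit, so $D_s=\pm1$, contrary to \eqref{modulus}.
If $\ell$ divides one of $a$ and $b$, then $|D_s|^2$ is irrational.
So $j$ is removed in all cases.
\end{proof}

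At a general $\lambda\in\cY$ we have $dh\neq0$.
So $M_\lambda$ has corank one.
Let $w\in\lie$ span its kernel modulo $\one$.
The differential $dh$ is a multiple of $\lambda'\mapsto M_{\lambda'}(w,w)$.
Hence
\begin{equation}\label{normal}
w^2\notin\lie\qquad\text{and}\qquad T_\lambda\cY=(\lie+\C w^2)^\perp.
\end{equation}

\begin{lemma}\label{conic}
For general $\lambda\in\cY$, the singular locus of $Z_\lambda$ coincides near $\one$ with a smooth conic tangent to $w$.
\end{lemma}

\begin{proof}
Divide linear forms by one coordinate, to make them functions on $\overline\TT$.
In suitable local coordinates, $f_\lambda=g(t)+z_1^2+\dots+z_{N-2}^2$, with $g$ vanishing to order at least $3$.
If $g\neq0$, then the Milnor fiber contains two spheres with intersection number $\pm1$.
They persist in a general nearby hyperplane section, contrary to Lemma \ref{thin}.
So $g=0$.
The singular locus is thus locally an irreducible curve $C$ tangent to $w$, and the transverse Hessian is nondegenerate on a dense open smooth subset $C'$ of $C$.

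Suppose that $C$ has degree at least $3$.
A general linear form $f_\mu$ then has at least three simple zeros on $C'$.
Choose a closed topological disc in $C'$ that contains exactly three of them, all in its interior.
Apply the Morse lemma with parameters over this disc.
For small $\varepsilon\neq0$, it presents $Z_{\lambda+\varepsilon\mu}$ there as $\sum z_i^2=\varepsilon g_\varepsilon(t)$, where $g_\varepsilon$ has three simple zeros.
Join one zero to the other two by arcs that are otherwise disjoint.
Over these arcs lie two spheres with intersection number $\pm1$, as in the Milnor fiber of an $A_2$ singularity.
This again contradicts Lemma \ref{thin}.

If $C$ were a line, then $\log(\one+tw)$ would lie in $\lie$ for small $t$.
This would give $w^2\in\lie$, contrary to \eqref{normal}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{shape}]
Parameterize the conic by binary quadratic forms $(x_g)_{g\in E}$ without a common zero.
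For each point $t\in\PP^1$ where some $x_g$ vanishes, put $\varphi_t=(\ord_tx_g)_{g\in E}$.
The $x_g$ satisfy the monomial equations of $\TT$, so
\[
\varphi_t\in\lie\cap\Z_{\geq0}^{2N},\qquad\sum_t\varphi_t=2\cdot\one,
\]
and each $\varphi_t$ has a zero coordinate.
Choose the parameter so that these points $t$, and the point $t_0$ over $\one$, are finite.
We may then take
\begin{equation}\label{tangent}
w=\sum_t\varphi_t/(t_0-t).
\end{equation}

Only finitely many multisets $\{\varphi_t\}$ are possible, so one of them occurs on a dense open subset of $\cY$.
By Lemma \ref{factor}, it is stable under $T$.
Take a member $\varphi$, of least period $e$.
The sum of its $e$ shifts is a $T$-invariant vector of $\lie$, so it is $\one$ or $2\cdot\one$.
In the first case each half of $\varphi$ is the indicator of one residue class modulo $e$, so $\delta$ collapses at $e$.
Then $e=1$ and $\varphi=\one$, which has no zero coordinate.
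So the second case holds, the multiset consists of these $e$ shifts, and $e>1$.
Each half of $\varphi$ sums to $2$ over a period.
This gives \eqref{edge} modulo $T^e-1$, with $\gcd(a^2-b^2,e)=1$.
We assume that $e<N$ and derive a contradiction.

Let $\lie_e$ be the space of vectors of period $e$ in $\lie$.
The shifts of $\varphi$ form a basis, which identifies $\lie_e$ with the functions $\xi$ on $\Z/e$.
Let $\mathcal G$ be the graph on $\Z/e$ with the $2e$ edges $\{i,i+a\}$ and $\{i,i+b\}$, where loops are allowed.
The coordinates of a vector of period $e$ correspond to the edges, and $\xi$ has coordinate $\xi_i+\xi_j$ on the edge $\{i,j\}$.
By \eqref{tangent}, $w$ lies in $\lie_e$ and corresponds to an injective function.
Let $\cK$ be the kernel of the restriction of $M_\lambda$ to $\lie_e$, and let $k=\dim\cK$.
We claim that
\begin{equation}\label{kernel}
\cK=\C\one+\C w.
\end{equation}

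Define the vector $\xi*\eta$ to have coordinate $\xi_i\eta_j+\xi_j\eta_i$ on the edge $\{i,j\}$.
It differs from the coordinatewise product of the two vectors by an element of $\lie_e$.
Let $\cK*\cK$ be the span of these vectors for $\xi,\eta\in\cK$.
Since $k$ is locally constant on $\cY$ near our general point, $M_{\lambda'}$ vanishes on $\cK\times\cK$ for all $\lambda'\in T_\lambda\cY$.
So \eqref{normal} gives $\cK*\cK\subseteq\lie_e+\C w^2$.
For any function $\tau$ on the vertices, we have on each edge
\[
(\xi*\eta)\,(\tau_i+\tau_j)=\xi*(\eta\tau)+\eta*(\xi\tau),
\]
where $\eta\tau$ and $\xi\tau$ are products of functions.
If $\xi,\eta\in\cK$, then $\lambda$ annihilates the right side.
Hence $(\cK*\cK)\cap\lie_e\subseteq\cK$, and $\dim(\cK*\cK)\leq k+1$.

Let $p_i\in\cK^*$ be evaluation at the vertex $i$.
These vectors span $\cK^*$, and no two are proportional because $\one,w\in\cK$.
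We have shown that the products $p_ip_j$ along the edges span at most $k+1$ dimensions in $\Sym^2\cK^*$.

Suppose that $k\geq3$.
The vertices $i$ and $i+a+b$ share the two distinct neighbors $i+a$ and $i+b$, and $a+b$ generates $\Z/e$.
If the neighbors of each vertex spanned only two dimensions, all these planes would therefore coincide, giving $k=2$.
So the neighbors of some vertex $i$ span at least three dimensions.
This gives three independent edge products divisible by $p_i$.

The graph $\mathcal G-i$ is connected, since $\mathcal G$ is connected and vertex-transitive.
It is not bipartite: either it has loops, or a shortest odd cycle of the $4$-regular graph $\mathcal G$ has no chord, so misses a vertex and can be translated away from $i$.
Modulo $p_i$, the other $p_j$ are nonzero.
Rescale them so that one linear functional takes the value $1$ on all of them.
Contraction with this functional sends $p_jp_{j'}$ to $p_j+p_{j'}$.
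Over the edges of a connected nonbipartite graph, these sums span all $k-1$ dimensions of $\cK^*/\C p_i$.
So the edge products span at least $3+(k-1)$ dimensions.
This contradiction proves \eqref{kernel}.

Finally, let $\Lambda'\subset\lie^\perp$ be the annihilator of all vectors of period $e$ in $\C^{2N}$.
It is defined by $L_j=0$ for $j$ in the subgroup $H$ of order $e$.
By \eqref{normal}, $\Lambda'$ is tangent to $\cY$ at general points, so $\cY$ is invariant under translation by $\Lambda'$.
Such translations do not change $\cK$.
By \eqref{kernel}, $w$ therefore spans the kernel of $M_{\lambda+\lambda'}$ for general $\lambda'\in\Lambda'$.
So $M_{\lambda'}(w,\cdot)=0$ for all $\lambda'\in\Lambda'$.
Choose $j\in H\smallsetminus\{0\}$ such that $\chi_j$ occurs in $w$.
Then \eqref{fourier} gives $D_{j+s}=D_jD_s$ for all $s\notin H$.
Hence $D_j^e=1$, contrary to \eqref{modulus}.
\end{proof}

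\section{Spectral Curves and Quadratic Forms}\label{spectral}

In this section, $Q$ is any odd prime power, $N$ is odd, and $|K|=Q^N$.
We assume that $\gcd(a^2-b^2,N)=1$ and that \eqref{special} fails.

\begin{proposition}\label{corank}
There are $\alpha,\beta\in K^\times$ such that the quadratic form $\Tr_{K/\F_Q}(\alpha y^{Q^a+1}+\beta y^{Q^b+1})$ has rank $N-3$.
\end{proposition}

In the coordinates $y_i=y^{Q^i}$, the radical of this form is defined by
\begin{equation}\label{operator}
\alpha^{Q^i}y_{i+a}+\alpha^{Q^{i-a}}y_{i-a}+\beta^{Q^i}y_{i+b}+\beta^{Q^{i-b}}y_{i-b}=0\qquad(i\in\Z/N).
\end{equation}
We shall realize the cokernel of this matrix as a fiber of a sheaf on a curve.

Define $\pi\colon\Z^2\to\Z/N$ by $\pi(x,y)=ax+by$, and let $\Lambda=\ker\pi$.
Put $|(x,y)|=|x|+|y|$, and call a vector even or odd according to the parity of this norm.
Let $\Lambda_0$ be the even sublattice of $\Lambda$.

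\begin{lemma}\label{lattice}
As $v$ runs through the odd vectors of $\Lambda$ with $|v|<N$, the vectors $(1,v^2)$ span $\F_p\oplus\Sym^2(\Lambda/p\Lambda)$.
\end{lemma}

\begin{proof}
Suppose that a quadratic form $R$ on $\Lambda/p\Lambda$ takes a constant value $c$ on these vectors.
We must show that $R=0$ and $c=0$.
Let $v_1$ be a shortest nonzero vector of $\Lambda$, let $m=|v_1|$, and let $M$ be the larger absolute value of its coordinates.
Minkowski's theorem gives $m^2\leq2N$.
Complete $v_1$ to a basis $v_1,v_2$.
For $0\leq j<M$, the open diamond $|v|<N$ meets the line $jv_2+\R v_1$ in a segment whose length, in units of $v_1$, is
\[
s_j\geq(1-j/M)\,2N/m.
\]

Suppose that $m$ is even.
Both coordinates of $v_1$ are odd, since otherwise $v_1/2\in\Lambda$.
Our assumptions exclude the coordinate sizes $\{1,1\}$, $\{1,3\}$, and $\{3,3\}$.
So $m\geq6$ and $M\geq5$, which give $s_1>3$ and $s_3>1$.
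All lattice points on these two lines are odd.
Three consecutive points on the first line give $R(iv_1+jv_2)=cj^2$.
A point on the other gives $9c=c$, so $c=0$.

Suppose that $m$ is odd, so $m\geq3$.
If $3m<N$ and $s_1>4$, we may choose $v_2$ so that $v_1$, $3v_1$, $v_2$, and $v_2+2v_1$ are odd points of the diamond.
These force $c=0$ and $R=0$.
The two inequalities hold if $m\geq7$, if $m=5$ and $N>15$, and if $m=3$ and $N>9$.
(For coordinate sizes $\{2,1\}$, use the exact value $s_1=2N/3$.)

Every pair $(a,b)$ with $\gcd(a^2-b^2,N)=1$ satisfies \eqref{special} when $N\leq9$ or $N=15$.
This leaves only $m=5$ and $N=13$.
Up to symmetry, $v_1=(2,3)$ and $v_2=(3,-2)$, and the points $v_1$, $v_2$, and $2v_1\pm v_2$ suffice.
\end{proof}

By the lemma, there is a Laurent polynomial over $\F_Q$,
\[
P=\sum_{v\in\Lambda\text{ odd},\ |v|\leq N}c_vz^v,\qquad c_{-v}=c_v,\quad c_{(N,0)}=c_{(0,N)}=1,
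\]
with $\sum c_v(1,v^2)=0$.
Put $\kappa=(N,0)$.
The equation $z^{-\kappa}P=0$ defines a curve $C^\circ$ in the torus with character lattice $\Lambda_0$.
It is stable under the inversion $\iota$.
At the identity $o$, the function $P$ is defined formally, is even, and has no terms of degree $0$ or $2$.
So $C^\circ$ has multiplicity at least $4$ at $o$.

The edges $(N,\pm N)$ of the Newton polygon are primitive in $\Lambda_0$, because $\gcd(a\pm b,N)=1$.
A proper factorization of the equation would therefore consist of two binomials, and would have multiplicity at most $2$ at $o$.
So $C^\circ$ is geometrically integral.
Its closure $C$ in the toric surface of the polygon has four further points $\infty_1^\pm$, $\infty_2^\pm$.
They are smooth and rational, and $\iota$ exchanges $\infty_i^+$ with $\infty_i^-$.
Put $l_1(x,y)=(x+y)/2$ and $l_2(x,y)=(x-y)/2$, and for even $u\in\Z^2$ put
\[
\Delta_u=l_1(u)(\infty_1^+-\infty_1^-)+l_2(u)(\infty_2^+-\infty_2^-).
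\]
We label the points so that $\Div z^u=\Delta_u$ for $u\in\Lambda_0$.

Let $\varpi$ be the Poincar\'e residue along $C$ of $z^\kappa/P$ times an invariant $2$-form.
It generates the dualizing sheaf $\omega_C$ on $C^\circ$, and $\iota\varpi=z^{-2\kappa}\varpi$.
Let $F$ be the function field of $C$, and let $F_0$ be the fixed field of $\iota$.
For $f\in F_0^\times$, define a pairing on $F$ by $\langle s,t\rangle=fs\,\iota(t)\varpi$.
It satisfies
\begin{equation}\label{herm}
\iota\langle s,t\rangle=z^{-2\kappa}\langle t,s\rangle.
\end{equation}

\begin{lemma}\label{sheaf}
For a suitable $f$, there is a coherent subsheaf $\cM\subset F$ that is its own dual on $C^\circ$ for this pairing into $\omega_C$, and whose fiber at $o$ has dimension $3$.
\end{lemma}

\begin{proof}
Choose formal coordinates $t_1,t_2$ at $o$ on which $\iota$ acts by $-1$.
Write $P=P_{11}t_1^2+2P_{12}t_1t_2+P_{22}t_2^2$, where the $P_{ij}$ are even and vanish at $o$.
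The matrix
\[
L=\begin{pmatrix}P_{22}&-P_{12}&t_1\\-P_{12}&P_{11}&t_2\\-t_1&-t_2&0\end{pmatrix}
\]
vanishes at $o$, has determinant $P$, and satisfies $\iota(L)^{\mathsf T}=L$.
Since $P$ is reduced, the cokernel of $L$ is a torsion-free module of rank one over the completed local ring of $C$, with a fiber of dimension $3$.
It carries the perfect Hermitian form $\iota(t)^{\mathsf T}\adj(L)s$.
After embedding the module in the total ring of fractions, this form becomes $f_os\,\iota(t)$, with $f_o$ invariant under $\iota$.
So the required module exists at $o$ if $f/f_o$ is a local norm from $F$ at the places above $o$.

Since $2\kappa\notin2\Lambda_0$, the torus has a rational fixed point $o'$ of $\iota$ at which $z^{2\kappa}=-1$.
The involution multiplies $z^{-\kappa}P$ by $z^{2\kappa}$, so $C$ has odd multiplicity at $o'$.
Some geometric branch there is thus stable under $\iota$, and it gives a ramified place of $F/F_0$.
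At every ramified place above $o'$, equation \eqref{herm} forces $f\varpi$ to have even order.
We require this also at the inert places above $o'$, which prescribes the class of $f$ modulo norms there.
Then a fractional ideal of the normalization is self-dual at $o'$.

At all other places we require $f$ to be a local norm.
A principal fractional ideal is then self-dual at each remaining orbit of $\iota$ in $C^\circ$, and we take the trivial ideal wherever $f$ is a unit.

For a quadratic extension of global fields, local norm classes can be prescribed arbitrarily, provided that the number of nontrivial ones is finite and even \cite[71:19]{OMeara}.
We have left a ramified place above $o'$ free, so $f$ exists.
The local modules, with any choice at infinity, determine $\cM$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{corank}]
By \eqref{herm}, the order of $f\varpi$ at $\infty_i^+$ exceeds its order at $\infty_i^-$ by $N$.
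We can therefore choose $\cM$ at infinity so that the pairing of local generators has order $(\pm N-1)/2$ at $\infty_i^\pm$.

We first twist by Frobenius.
Extend scalars to $\overline{\F}_Q$, and let $\sigma$ raise constants to the $Q$th power.
Choose $u_1=(x,y)\in2\Z^2$ with $\pi(u_1)=1$.
The divisor
\[
\Theta=l_1(u_1)\infty_1^++l_2(u_1)\infty_2^+-\tfrac x2(\infty_1^++\infty_1^-)
\]
has degree zero, and $\Theta-\iota\Theta=\Delta_{u_1}$.
By Lang's theorem \cite{Lang}, $\sigma-1$ is surjective on the generalized Jacobian of $C$.
So $\sigma D-D=-\Theta+\Div g$ for a divisor $D$ on the smooth locus and a function $g$ that is a unit at the singular points.
For even $u$, put
\[
\cN_u=\cM(D-\iota D-\Delta_u),
\]
and put $\Psi(s)=\sigma(s)\,g/\iota(g)$.
Then $\Psi\cN_u=\cN_{u+u_1}$ and $\langle\Psi s,\Psi t\rangle=\sigma\langle s,t\rangle$.
For $v\in\Lambda_0$, multiplication by $z^v$ maps $\cN_u$ onto $\cN_{u+v}$ and preserves the pairing.
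The even lattice is $\Lambda_0+\Z u_1$.

Let $v$ be even, let $\epsilon$ be one of the four unit vectors of $\Z^2$, and put $u=v-\kappa+\epsilon$.
The pairing of generators of $\cN_u$ and $\cN_v$ has order $\pm l_i(\epsilon)-\frac12$ at $\infty_i^\pm$.
So these sheaves are paired perfectly into $\omega_C(\Pi_\epsilon)$, where
\begin{align*}
\Pi_{(1,0)}&=\infty_1^-+\infty_2^-,&\Pi_{(0,1)}&=\infty_1^-+\infty_2^+,\\
\Pi_{(-1,0)}&=\infty_1^++\infty_2^+,&\Pi_{(0,-1)}&=\infty_1^++\infty_2^-.
\end{align*}
Serre duality now shows that every $\cN_u$ has Euler characteristic $1$.

Next we compute sections.
By the isomorphisms above, the dimension of $H^0(\cN_u(\sum m_i^\pm\infty_i^\pm))$ depends only on the sums $m_i=m_i^++m_i^-$.
Call it $H(m_1,m_2)$.
The two spaces obtained by allowing one more pole at $\infty_1^+$ or at $\infty_1^-$ intersect in the original space.
So $H$ is convex in $m_1$.
Its increments are $0$ or $1$, it vanishes for very negative $m_1$, and it equals $1+m_1+m_2$ for large $m_1$.
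Hence
\begin{equation}\label{sections}
H(m_1,m_2)=\max(0,1+m_1+m_2).
\end{equation}
Thus $H^0(\cN_u)$ is spanned by one section $s_u$, which generates $\cN_u$ at the four points at infinity.
The semilinear map $z^{-Nu_1}\Psi^N$ fixes a nonzero vector of the line $H^0(\cN_0)$.
So we can normalize the sections to satisfy $\Psi s_u=s_{u+u_1}$, and $z^vs_u=s_{u+v}$ for $v\in\Lambda_0$.

The differential $\omega_{v,\epsilon}=\langle s_{v-\kappa+\epsilon},s_v\rangle$ has simple poles exactly at the two points of $\Pi_\epsilon$, with opposite residues.
Let $\rho_{v,\epsilon}$ be its residue at whichever of $\infty_1^\pm$ is a pole.
Put $\gamma_{v,\epsilon}=1/\rho_{v,\epsilon}$ for horizontal $\epsilon$, and $\gamma_{v,\epsilon}=-1/\rho_{v,\epsilon}$ for vertical $\epsilon$.
All residues cancel in $\sum_\epsilon\gamma_{v,\epsilon}\omega_{v,\epsilon}$.
So $\sum_\epsilon\gamma_{v,\epsilon}s_{v-\kappa+\epsilon}$ is a section of $\cN_{v-\kappa+(1,0)}(-\Pi_{(1,0)})$, and \eqref{sections} gives
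\begin{equation}\label{recurrence}
\sum_\epsilon\gamma_{v,\epsilon}\,s_{v-\kappa+\epsilon}=0.
\end{equation}
The coefficient $\gamma_{v,\epsilon}$ depends on $v$ only through $\pi(v)$, and it is raised to the $Q$th power when $\pi(v)$ increases by $1$.
In particular, it lies in $K^\times$.
For $u=v-\kappa+\epsilon$, equation \eqref{herm} gives $\iota\omega_{v,\epsilon}=\langle s_{v-2\kappa},s_u\rangle=\omega_{u,-\epsilon}$, so $\gamma_{u,-\epsilon}=\gamma_{v,\epsilon}$.
The coefficients in \eqref{recurrence} are therefore those of \eqref{operator}, with $i=\pi(v)$, $\alpha=\gamma_{0,(1,0)}$, and $\beta=\gamma_{0,(0,1)}$.

It remains to find the corank.
By \eqref{sections} and a comparison of pole orders, the $s_u$ with $l_1(u)l_2(u)=0$ form a basis of $H^0(C^\circ,\cN_0)$.
In the coordinates $(l_1,l_2)$, the relations \eqref{recurrence} link the four corners of each unit square with nonzero coefficients, so they express every $s_u$ in this basis.
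They thus generate all linear relations among the $s_u$.
Passing to the fiber at $o$ sets $z^v=1$ for $v\in\Lambda_0$.
So this fiber, which has dimension $3$, is the cokernel of the matrix \eqref{operator}.
\end{proof}

\section{Proof of Theorem \ref{quad}}\label{proofquad}

Since $N$ is odd, $\gcd(Q^b+1,q-1)=2$, and $Q-1$ does not divide $(q-1)/2$.
So \eqref{quotient} determines $d$ modulo $q-1$.
Exchanging $a$ and $b$, or changing the sign of either modulo $N$, replaces $d$ by an equivalent exponent.

Suppose that $\gcd(a^2-b^2,N)=1$ and that \eqref{special} holds.
We may assume that $(a,b)\equiv(2i,0)$ or $(3i,i)$ modulo $N$, with $i$ prime to $N$.
Then $d\equiv(Q^{2i}+1)/2$ or $d\equiv Q^{2i}-Q^i+1$.
So $d$ is classical, and Theorem \ref{known} gives the stated value set.

Conversely, suppose that the value set is $\{0,\pm\sqrt{Qq}\}$.
Then $\nu(1)=Q$ by \eqref{third}.
If $e\mid N$ and $a\equiv\pm b\pmod e$, then $d$ is degenerate over the subfield of order $Q^e$, so $\nu(1)\geq Q^e$.
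Hence $\gcd(a^2-b^2,N)=1$.

Assume that \eqref{special} fails, and let $R(y)$ be the form of rank $N-3$ from Proposition \ref{corank}.
Let $\psi_0$ be the canonical additive character of $\F_Q$, and let $\eta$ be a nonsquare of $\F_Q$, which is also a nonsquare of $K$.
The expression $cy^{Q^b+1}$, with $c\in\{1,\eta\}$ and $y\in K$, takes each value in $K$ twice.
Its $d$th power is $cy^{Q^a+1}$.
So
\[
W_{K,d}(\beta\alpha^{-1/d})=\frac12\sum_{c\in\{1,\eta\}}\sum_{y\in K}\psi_0(cR(y)).
\]
As $R$ has even rank $N-3$, the two inner sums are equal, and they have absolute value $Q^{(N+3)/2}=Q\sqrt{Qq}$.
This contradicts the assumed value set. \qed

\section{Proof of Theorem \ref{main}}\label{proofmain}

Classical exponents give three-valued sums by Theorem \ref{known}.
Suppose that, for some $n$, there are infinitely many primes $p$ with a three-valued $W_{K,d}$ for which $|K|=p^n$ and $d$ is not classical.
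Apply Proposition \ref{limit} to these sums.
By Proposition \ref{values}, $N$ is odd, $\delta$ does not collapse at any divisor $e>1$ of $N$, and the value set is $\{0,\pm\sqrt{Qq}\}$ for large $p$ in the sequence.
Proposition \ref{shape} gives $(1+T^b)\delta=T^c(1+T^a)$.
Also, $\delta$ fixes $1+T+\dots+T^{N-1}$, since $\delta(1)=1$.
By Proposition \ref{limit}(i), the exponent $Q^{-c}d$ therefore satisfies \eqref{quotient}.
Theorem \ref{quad} now shows that $d$ is classical, a contradiction. \qed

\begin{thebibliography}{99}

\bibitem{Arsovski}
B.~Arsovski, A proof of Snevily's conjecture, \emph{Israel J. Math.} 182 (2011), 505--508.

\bibitem{AKL}
Y.~Aubry, D.~J. Katz, and P.~Langevin, Cyclotomy of Weil sums of binomials, \emph{J. Number Theory} 154 (2015), 160--178; arXiv:1312.3889.

\bibitem{BKN}
C.~Borger, A.~Kretschmer, and B.~Nill, Thin polytopes: lattice polytopes with vanishing local $h^*$-polynomial, arXiv:2207.09323.

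\bibitem{DK}
V.~I. Danilov and A.~G. Khovanskii, Newton polyhedra and an algorithm for computing Hodge--Deligne numbers, \emph{Math. USSR-Izv.} 29 (1987), 279--298.

\bibitem{PL}
P.~Deligne, Expos\'es XIII--XV, in \emph{Groupes de monodromie en g\'eom\'etrie alg\'ebrique} (SGA 7 II), Lecture Notes in Math. 340, Springer, 1973.

\bibitem{finitude}
P.~Deligne, Th\'eor\`emes de finitude en cohomologie $\ell$-adique, in \emph{Cohomologie \'etale}, Lecture Notes in Math. 569, Springer, 1977.

\bibitem{WeilII}
P.~Deligne, La conjecture de Weil. II, \emph{Publ. Math. IH\'ES} 52 (1980), 137--252.

\bibitem{Doliwa}
A.~Doliwa, The B-quadrilateral lattice, its transformations and the algebro-geometric construction, arXiv:nlin/0601057.

\bibitem{Drinfeld}
V.~G. Drinfeld, Commutative subrings of certain noncommutative rings, \emph{Funct. Anal. Appl.} 11 (1977), 9--12.

\bibitem{FI}
K.~Furukawa and A.~Ito, A combinatorial description of dual defects of toric varieties, \emph{Commun. Contemp. Math.} 23 (2021); arXiv:1605.05801.

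\bibitem{GK}
S.~Grushevsky and I.~Krichever, Integrable discrete Schr\"odinger equations and a characterization of Prym varieties by a pair of quadrisecants, arXiv:0705.2829.

\bibitem{Helleseth}
T.~Helleseth, Some results about the cross-correlation function between two maximal linear sequences, \emph{Discrete Math.} 16 (1976), 209--232.

\bibitem{HM}
F.~Hernando and G.~McGuire, Proof of a conjecture on the sequence of exceptional numbers, classifying cyclic codes and APN functions, \emph{J. Algebra} 343 (2011), 78--92.

\bibitem{Katz}
D.~J. Katz, Weil sums of binomials, three-level cross-correlation, and a conjecture of Helleseth, \emph{J. Combin. Theory Ser. A} 119 (2012), 1644--1659.

\bibitem{KatzDiv}
D.~J. Katz, Divisibility of Weil sums of binomials, \emph{Proc. Amer. Math. Soc.} 143 (2015), 4623--4632; arXiv:1407.7923.

\bibitem{KatzSurvey}
D.~J. Katz, Weil sums of binomials: properties, applications, and open problems, arXiv:1805.10452.

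\bibitem{Lang}
S.~Lang, Algebraic groups over finite fields, \emph{Amer. J. Math.} 78 (1956), 555--563.

\bibitem{LL}
G.~Leander and P.~Langevin, On exponents with highly divisible Fourier coefficients and conjectures of Niho and Dobbertin, in \emph{Algebraic Geometry and Its Applications}, World Scientific, 2008.

\bibitem{Nguyen}
L.~Nguyen, On Weil sums, conjectures of Helleseth, and Niho exponents, arXiv:2006.15726.

\bibitem{OMeara}
O.~T. O'Meara, \emph{Introduction to Quadratic Forms}, Springer, 1963.

\bibitem{Trachtenberg}
H.~M. Trachtenberg, \emph{On the cross-correlation functions of maximal linear sequences}, Ph.D. thesis, University of Southern California, 1970.

\bibitem{Zak}
F.~L. Zak, Surfaces with zero Lefschetz cycles, \emph{Math. Notes} 13 (1973), 520--525.

\end{thebibliography}

\end{document}
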